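\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\sS}{\mathscr S}
\newcommand{\DB}{\underline{\Omega}}
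\newcommand{\wtop}{\omega_X^{\mathrm{top}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Generic vanishing for Du Bois complexes via one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vo's generic vanishing theorems for singular projective varieties. The codimension estimates come from the Morse theory of holomorphic one-forms, and need neither a Kodaira-type vanishing theorem nor the Fourier--Mukai transform. For Du Bois complexes and their duals, no Hodge modules are used.
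\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generic vanishing theorems measure how rarely a twist by a topologically trivial line bundle has cohomology in a given degree. Let $a:X\to A$ be a morphism from an irreducible complex projective variety of dimension $n$ to an abelian variety. For $G\in D^b_{coh}(X)$, put
\[V^i(G)=\{L\in\Pic^0(A)\mid H^i(X,G\otimes a^*L)\neq0\},\]
and say that $G$ is $GV_d$ if $\codim V^i(G)\ge i+d$ for all $i$. When $X$ is smooth, Green--Lazarsfeld \cite{GL} and Popa--Schnell \cite{PS} proved, respectively, that
\[\omega_X \text{ is } GV_{\dim a(X)-n}\qquad\text{and}\qquad \Omega^p_X \text{ is } GV_{p-n-\delta(a)}.\]
Here $\delta(a)$ is the defect of semismallness,
\[\delta(a)=\max_{l\ge 0,\ A_l\neq\emptyset}\{2l+\dim A_l-\dim X\},\qquad A_l=\{y\in A\mid \dim a^{-1}(y)\ge l\}.\]

Hacon and Kov\'acs \cite{HK} showed that the statement about $\omega_X$ fails already for Gorenstein log canonical singularities. Vo \cite{Vo} found the statements that survive on every $X$. They concern the Du Bois complexes $\DB^p_X$, the intersection Du Bois complexes $I\DB^p_X$, and the Grothendieck duality functor $\DD_X$. Fix an algebraic Whitney stratification $\sS$ of $X$ with connected strata, one of which is $X_{\reg}$; the minimal one is used in \cite{Vo}. Set
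\[\delta_s(a)=\max_{S\in\sS}\delta(a|_S),\qquad d_F(a)=\max_{S\in\sS,\ S\neq X_{\reg}}\{\dim S-\dim a(S)\},\]
with $d_F(a)=0$ for smooth $X$. We reprove both main theorems of \cite{Vo}.

\begin{introthm}[Vo]\label{thm:A}
With the notation above:
\begin{enumerate}
\item $\DB^n_X\cong I\DB^n_X$ is $GV_{\dim a(X)-n}$.
\item For every $p$, $\DB^p_X$ is $GV_{p-n-\delta(a)}$ and $I\DB^p_X$ is $GV_{p-n-\delta_s(a)}$.
\end{enumerate}
\end{introthm}

The dual statement also involves $\lcdef(X)=\lcd(X,M)-\codim(X,M)$, where $X\subseteq M$ is an embedding in a smooth variety and $\lcd(X,M)=\max\{i\mid\cH^i_X(\cO_M)\neq0\}$.

\begin{introthm}[Vo]\label{thm:B}
With the notation above:
\begin{enumerate}
\item $\DD_X(\DB^0_X)[-n]$ is $GV_d$ for $d=\min\{\dim a(X)-n,\ -d_F(a)-\lcdef(X)\}$.
\item For every $p$, $\DD_X(\DB^{n-p}_X)[-n]$ is $GV_{p-n-\delta_s(a)-\lcdef(X)}$.
\end{enumerate}
\end{introthm}

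The proof in \cite{Vo} takes place in the derived category of mixed Hodge modules. It quotes generic vanishing for Hodge modules \cite{PS}, which rests on Kodaira--Saito vanishing and Hacon's Fourier--Mukai criterion \cite{Hac}. For Theorem \ref{thm:B}(1) it also needs the weight filtration, the decomposition by strict support, and Saito's generalization of Koll\'ar's torsion-freeness theorem.

We replace these by two arguments in classical topology. The first is a direct proof of the following estimate. Here $\CC_\rho$ is the rank one local system attached to a point $\rho$ of $\Char(A)=\Hom(\pi_1(A),\CC^*)$.

\begin{introthm}[Schnell]\label{thm:C}
Let $\cF$ be a constructible sheaf on $A$ with $\dim\supp\cF\le d$. Then
\[\Sigma^k(\cF)=\{\rho\in\Char(A)\mid H^k(A,\cF\otimes\CC_\rho)\neq0\}\]
is Zariski closed of codimension at least $2(k-d)$.
\end{introthm}

A valuation on the function field of a component of $\Sigma^k(\cF)$ defines a class in $H^1(A,\RR)$, hence a holomorphic one-form. Morse theory forces this form to have a stratified critical locus of dimension at least $k-d$. Such forms have complex codimension at least $k-d$, so real codimension at least $2(k-d)$. Restricting Theorem \ref{thm:C} to unitary characters gives part (2) of both theorems.

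The second argument is a Thom isomorphism. It shows that nowhere dense subsets of strata contribute nothing to $\gr^0_F$ of cohomology. Thus only the general fibers of the maps $a|_S$ matter for $\DB^0_X$, which gives part (1) of both theorems.

For $\DB^p_X$ and its dual, the only Hodge theory we need is Deligne's. The complexes $I\DB^p_X$ are defined through Hodge modules, and for them alone we use the decomposition theorem for a resolution.

Theorem \ref{thm:C} was proved in \cite{Sch} with the Fourier--Mukai transform of $\mathscr D$-modules, and in \cite{BSS} with hard Lefschetz for semisimple perverse sheaves. Roy Choudhury and Shuddhodan \cite{RS} recently obtained the same bound for finite and $\ell$-adic coefficients from the growth of Betti numbers under isogenies. The proof given here is different, but its ingredients have precedents. Zero loci of one-forms appear in \cite{GL}, and Novikov's circle-valued Morse theory is applied to generic vanishing in \cite{LMW}. The use of valuations goes back to Bieri--Groves \cite{BG} and, for jump loci, to Papadima--Suciu \cite{PaS}. Comparing coherent and topological loci along unitary characters is standard; see \cite{PPS,Yun} for Hodge modules. Our treatment of the Thom isomorphism uses deformation to the normal cone, as does the treatment of Gysin maps in \cite{dCM}.

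\section{Preliminaries}

Write $A=\CC^g/\Lambda$, with universal cover $\pi:\CC^g\to A$, and let $R=\CC[\Lambda]$ be the coordinate ring of $\Char(A)$. We set $\CC_\rho=\pi_!\CC\otimes_{R,\rho}\CC$ and $L_\rho=\CC_\rho\otimes_\CC\cO_A$, and keep the same symbols for their pullbacks to varieties over $A$. Auxiliary varieties are quasi-projective and may be reducible. The codimension of a subset of $\Char(A)$ means that of its Zariski closure, and $\codim\emptyset=\infty$.

\subsection{Unitary characters}

The map $\rho\mapsto L_\rho$ is an isomorphism of real Lie groups from $\Hom(\Lambda,S^1)$ to $\Pic^0(A)$.

\begin{lemma}\label{lem:real}
Let $W\subseteq\Pic^0(A)$ be Zariski closed. If $\{\rho\text{ unitary}\mid L_\rho\in W\}$ has codimension at least $2r$ in $\Char(A)$, then $\codim W\ge r$.
\end{lemma}

\begin{proof}
We may take $W$ irreducible. Then $W_{\reg}$ corresponds to a real submanifold $N\subseteq(S^1)^{2g}$ of dimension $2\dim W$. Its Zariski closure $\Sigma\subseteq(\CC^*)^{2g}$ is smooth at some $\rho\in N$. Since $(S^1)^{2g}$ is totally real, $T_\rho N\oplus\sqrt{-1}\,T_\rho N\subseteq T_\rho\Sigma$. Hence $2\dim W\le\dim\Sigma\le2g-2r$.
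\end{proof}

\subsection{Du Bois complexes and the Hodge filtration}

Let $\rho$ be unitary. We use Deligne's mixed Hodge theory \cite[\S\S8.1--8.3]{Del} in the following form.

\begin{itemize}
\item[(H1)] If $U$ is a variety over $A$ and $U'\subseteq U$ is Zariski open, then $H^k(U,U';\CC_\rho)$ has a finite decreasing filtration $F$, with $F^0$ the whole space. Pullbacks by morphisms of pairs over $A$ are strict for $F$. The K\"unneth isomorphism for the product with $(\Aff^1,\Aff^1\smallsetminus0)$ respects $F$, and $H^2(\Aff^1,\Aff^1\smallsetminus0)$ has type $(1,1)$.
\item[(H2)] For projective $X$, we have $\gr^p_FH^{p+q}(X,\CC_\rho)\cong H^q(X,\DB^p_X\otimes L_\rho)$.
\end{itemize}

Deligne works with constant coefficients, so we recall why the twist changes nothing. The sum $\CC_\rho\oplus\CC_{\bar\rho}$ is the complexification of a real orthogonal local system $E$ on $A$. By the K\"ahler identities, the cohomology of $E$ on a smooth projective variety over $A$ has a pure Hodge structure. Since $A$ is projective, all simplicial resolutions and their normal crossing compactifications can be taken over $A$, so $E$ extends across the boundary. Tensor Deligne's logarithmic complexes with $E$. Their weight-graded pieces become shifted de Rham complexes of $E$ on smooth projective varieties, so they remain cohomological mixed Hodge complexes. His construction therefore applies, and we take the $\rho$-summand. Finally, $\DB^p_X=R\epsilon_*\Omega^p_{X_\bullet}$ for a simplicial resolution $\epsilon:X_\bullet\to X$ \cite{DB}, so (H2) is the $E_1$-degeneration for $F$.

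For locally closed $T\subseteq X$, write $H^k_T(X,\CC_\rho)=H^k(U,U\smallsetminus T;\CC_\rho)$, where $U\subseteq X$ is Zariski open and contains $T$ as a closed subset. By excision and strictness, this filtered space does not depend on $U$. If $Z\subseteq X$ is closed and $T$ is open in $Z$, the sequence
\begin{equation}\label{eq:triple}
H^k_{Z\smallsetminus T}(X,\CC_\rho)\to H^k_Z(X,\CC_\rho)\to H^k_T(X,\CC_\rho)
\end{equation}
is exact. Its maps are pullbacks, so it stays exact after applying $\gr^0_F$.

The complex $I\DB^p_X$ is defined as $\gr^F_{-p}\DR(\IC^H_X)[p-n]$, where $\IC^H_X$ is the Hodge module of the intersection complex $\IC_X$. Let $\mu:\tilde X\to X$ be a projective resolution. By Saito's decomposition theorem \cite{Sai}, the filtered complex $\DR(\IC^H_X)[-n]$ is a direct summand of $R\mu_*(\Omega^\bullet_{\tilde X},F)$ in the filtered derived category. After tensoring with $\CC_\rho$, its spectral sequence is a summand of the Hodge spectral sequence of $\CC_\rho$ on $\tilde X$, so it degenerates at $E_1$. Therefore:

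\begin{itemize}
\item[(H3)] $H^q(X,I\DB^p_X\otimes L_\rho)$ is a subquotient of $H^{p+q-n}(X,\IC_X\otimes\CC_\rho)$.
\end{itemize}

We also recall the standard identifications
\begin{equation}\label{eq:top}
\DB^n_X\cong R\mu_*\omega_{\tilde X}\cong I\DB^n_X.
\end{equation}
The first is in \cite{Ste}. For the second, $I\DB^n_X$ is a nonzero summand of $R\mu_*\omega_{\tilde X}$, which by Grauert--Riemenschneider is a torsion-free sheaf of rank one.

\subsection{Stratifications and local cohomological defect}

We need three standard topological facts.

\begin{itemize}
\item[(T1)] \emph{Thom's isotopy lemma} \cite[\S\S9--11]{Mat}. Suppose a smooth map from a Whitney stratified set to a manifold is submersive on each stratum. Then near each point of the source it is, topologically and compatibly with the strata, the projection of a product. If it is proper, it is a locally trivial stratified fibration.
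\item[(T2)] \emph{Vanishing cycles} (\cite[Corollary 10.3.13]{KS}, \cite[Lemma 1.3.2]{Schu}). Let $f$ be a holomorphic function on a complex manifold, and $\cF$ a constructible sheaf with $\dim\supp\cF\le d$. Then $\phi_f\cF=(R\Gamma_{\{\re f\ge0\}}\cF)|_{\{f=0\}}$ is analytically constructible, and $\dim\supp\cH^j(\phi_f\cF)\le d-j$.
\item[(T3)] \emph{Stalks along strata.} Let $\wtop$ be the Verdier dualizing complex. Put $c_S=0$ for $S=X_{\reg}$ and $c_S=\lcdef(X)$ for the other $S\in\sS$. Then
\[\cH^j(\IC_X)|_S=0\ \text{ for } j>-\dim S,\qquad \cH^j(\wtop)|_S=0\ \text{ for } j>c_S-n-\dim S.\]
\end{itemize}

In (T3), both complexes have locally constant cohomology along Whitney strata, and the bounds are perverse support conditions. Indeed, $\wtop[-\dim M]$ is the de Rham complex of the algebraic local cohomology $R\Gamma_X\cO_M$, so $\wtop$ lies in perverse degrees at most $\lcdef(X)-n$; see \cite[Theorem 1]{RSW}. On $X_{\reg}$ it equals $\CC[2n]$.

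\subsection{Generic vanishing of constructible sheaves on abelian varieties}

Let $\cF$ be as in Theorem \ref{thm:C}, and choose an algebraic Whitney stratification of $A$ along which $\cF$ is locally constant. We regard $\theta\in H^0(A,\Omega^1_A)$ also as a linear function on $\CC^g$. Let $Z_\theta\subseteq A$ be the set of points $x$ at which $\theta$ vanishes on the tangent space of the stratum through $x$.

The union of the conormal bundles of the strata is a closed algebraic subset of $A\times H^0(A,\Omega^1_A)$ of dimension $g$, and $Z_\theta$ is its fiber over $\theta$. Hence
\begin{equation}\label{eq:bad}
B_r=\{\theta\mid\dim Z_\theta\ge r\}\quad\text{is an algebraic cone of dimension at most } g-r.
\end{equation}

\begin{lemma}\label{lem:morse}
Let $r\ge1$ and $\theta\notin B_r$, and suppose that $h=\re\theta:\CC^g\to\RR$ satisfies $h(\Lambda)=\ZZ$. Then
\[H^k_c(\{h\le b\},\pi^*\cF)=0\qquad\text{for all } b\in\RR \text{ and } k\ge d+r.\]
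\end{lemma}

\begin{proof}
On the infinite cyclic cover $A'=\CC^g/(\Lambda\cap\ker h)$ of $A$, the function $h$ is proper. Let $\cF'$ be the pullback of $\cF$ to $A'$. The direct image with compact supports of $\pi^*\cF$ on $A'$ is $\cF'\otimes\cL$, for a local system $\cL$ of infinite rank. So the group in question is $H^k_c((-\infty,b],Q)$, where $Q=Rh_*(\cF'\otimes\cL)$.

The stratified critical points of $h$ are the points over $Z_\theta$. Local primitives of $\theta$ are locally constant on $Z_\theta$, so there are finitely many critical values modulo $\ZZ$. Away from them, $Q$ has locally constant cohomology by (T1). By passing to a direct limit and subdividing, it suffices to show that $H^k_c((b',b],Q)=0$ whenever $(b',b)$ contains no critical value.

The derived direct image of $Q|_{(b',b)}$ on $(b',b]$ has constant cohomology sheaves. It therefore has no compactly supported cohomology, as the interval is half-open. Using proper base change, we get
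\[H^k_c((b',b],Q)=\cH^k(R\Gamma_{[b,\infty)}Q)_b=H^k(\{h=b\},\Phi\otimes\cL),\qquad \Phi=(R\Gamma_{\{h\ge b\}}\cF')|_{\{h=b\}}.\]
Here $R\Gamma_{\{h\ge b\}}$ commutes with $\otimes\,\cL$ because the stalks involved are computed by finite cellular complexes.

By (T1), $\Phi$ is supported on the critical locus. Near a critical point it is $\phi_f\cF'$, where $f$ is the primitive of $\theta$ vanishing at that point. By (T2), $\cH^j\Phi$ is supported on a compact analytic set of complex dimension at most $\min\{d-j,r-1\}$, hence of real dimension at most $(d-j)+(r-1)$. Thus $H^i(\{h=b\},\cH^j\Phi\otimes\cL)=0$ for $i+j\ge d+r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Triangulate $A$ compatibly with the strata, and lift the triangulation to $\CC^g$. Let $C^\bullet$ be the complex of finitely supported cellular cochains of $\pi^*\cF$; it computes $H^*_c(\CC^g,\pi^*\cF)$. Translation by $\Lambda$ makes each $C^j$ a free $R$-module with a finite basis, each basis element being supported on one simplex. The specialization of $C^\bullet$ at $\rho$ computes $H^*(A,\cF\otimes\CC_\rho)$, so $\Sigma^k(\cF)$ is closed.

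Put $r=k-d$. There is nothing to prove if $r\le0$. If $r>g$, then $k>2\dim\supp\cF$ and $\Sigma^k(\cF)$ is empty. So let $1\le r\le g$, and suppose that $\Sigma^k(\cF)$ has a component of dimension $s>2g-2r$, with function field $K$.

\emph{Choice of a one-form.} Pick $\lambda_1,\dots,\lambda_s\in\Lambda$ whose images form a transcendence basis of $K$. By \eqref{eq:bad}, the image of $B_r$ under $\theta\mapsto(\re\theta(\lambda_i))_i\in\RR^s$ is semialgebraic of dimension less than $s$. It therefore misses some $(w_i)\in\QQ^s$. Take the monomial valuation of $\CC(\lambda_1,\dots,\lambda_s)$ that is trivial on $\CC$ and has $v(\lambda_i)=w_i$, and extend it to a valuation $v:K^*\to\QQ$. There is a unique one-form $\theta$ whose real part $h$ satisfies
\[h(\lambda)=v(\lambda)\qquad\text{for all }\lambda\in\Lambda.\]
By construction $\theta\notin B_r$. In particular $\theta\neq0$, so after rescaling $v$ we have $h(\Lambda)=\ZZ$.

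\emph{Moving a cocycle.} By semicontinuity, $H^k(C^\bullet\otimes_RK)\neq0$. Let $j\ge k$ be the largest degree with $H^j(C^\bullet\otimes_RK)\neq0$. In this top degree, cohomology commutes with base change to $K$. So there are a cocycle $z\in C^j$ and a linear form $\ell:C^j\otimes_RK\to K$ that kills coboundaries and has $\ell(z)\neq0$.

Let $b\in\RR$. By Lemma \ref{lem:morse}, the class of $z$ restricts to zero on $\{h\le b\}$. Hence $z$ is cohomologous to a cocycle $z_b\in C^j$ that vanishes on every simplex contained in $\{h\le b\}$. In terms of the basis $(e_\alpha)$ of $C^j$, this makes $z_b$ a $\CC$-linear combination of elements $\lambda e_\alpha$ with $h(\lambda)\ge b-b_0$, for a constant $b_0$ independent of $b$. Consequently
\[v(\ell(z))=v(\ell(z_b))\ge b-b_0+\min_\alpha v(\ell(e_\alpha)).\]
Letting $b\to\infty$ gives $\ell(z)=0$, a contradiction.
\end{proof}

\section{Generic vanishing for singular varieties}

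We first transfer Theorem \ref{thm:C} to locally closed pieces of $X$, and then determine which pieces contribute to $\DB^0_X$.

\subsection{Semismallness defect}

\begin{proposition}\label{prop:defect}
Let $T\subseteq X$ be locally closed, and let $\cG$ be a bounded constructible complex on $T$ with $\cH^j\cG=0$ for $j>m$. Then
\[\codim\{\rho\mid H^k_c(T,\cG\otimes\CC_\rho)\neq0\}\ge2\big(k-m-\dim T-\delta(a|_T)\big).\]
\end{proposition}

\begin{proof}
By the hypercohomology and Leray spectral sequences, the set lies in the finite union of the loci $\Sigma^{k-i-j}(R^i(a|_T)_!\cH^j\cG)$ with $j\le m$. The sheaf $R^i(a|_T)_!\cH^j\cG$ has nonzero stalks only where the fiber of $a|_T$ has dimension at least $i/2$. Its support thus has dimension at most $\dim T+\delta(a|_T)-i$. Now apply Theorem \ref{thm:C}.
\end{proof}

\begin{corollary}\label{cor:local}
If $T$ is a dense Zariski open subset of a stratum $S\in\sS$, then
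\[\codim\{\rho\mid H^k_T(X,\CC_\rho)\neq0\}\ge2\big(n-k-c_S-\delta(a|_T)\big).\]
\end{corollary}

\begin{proof}
By Verdier duality, $H^k_T(X,\CC_\rho)$ is dual to $H^{-k}_c(T,\wtop|_T\otimes\CC_{\rho^{-1}})$. By (T3), Proposition \ref{prop:defect} applies with $m=c_S-n-\dim T$.
\end{proof}

\subsection{Transversal hypersurfaces}

\begin{lemma}\label{lem:thom}
Let $U\subseteq X$ be Zariski open, and let $f$ be a regular function on $U$ that is submersive on $S\cap U$ for every $S\in\sS$. If $T$ is a Zariski closed subset of $Y=f^{-1}(0)$, then $\gr^0_FH^k_T(X,\CC_\rho)=0$ for all $k$ and all unitary $\rho$.
\end{lemma}

\begin{proof}
Consider $\cU=\{(x,u,t)\in U\times\Aff^2\mid f(x)=ut\}$, mapped to $A$ through $x$. Its fiber over $t=1$ is $U$, with $u=f$. Its fiber over $t=0$ is $Y\times\Aff^1_u$. The locus $u=0$ is $Y\times\Aff^1_t$.

By (T1), near each point of $Y$ there is a local homeomorphism $x\mapsto(y(x),f(x))$ from $U$ to $Y\times\CC$. Then $(x,u,t)\mapsto(y(x),u,t)$ is a local homeomorphism from $\cU$ to $Y\times\CC^2$. So on $\cU$ and on both fibers, $u$ is locally the projection of a product along its zero set. Pulling back the Thom class $\CC_{\{0\}}[-2]\to\CC_{\Aff^1}$ by $u$ therefore gives the vertical isomorphisms in the following commutative diagram, with coefficients in $\CC_\rho$:
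\[
\begin{CD}
H^k_T(U) @<{t=1}<< H^k_{T\times0\times\Aff^1_t}(\cU) @>{t=0}>> H^k_{T\times0}(Y\times\Aff^1_u)\\
@AA{\cong}A @AA{\cong}A @AA{\cong}A\\
H^{k-2}_T(Y) @<<< H^{k-2}_{T\times\Aff^1_t}(Y\times\Aff^1_t) @>>> H^{k-2}_T(Y).
\end{CD}
\]
The bottom restriction maps are isomorphisms by homotopy invariance. Hence so are the top ones, and by (H1) they are filtered isomorphisms. By K\"unneth, the top right group is $H^{k-2}_T(Y,\CC_\rho)\otimes H^2(\Aff^1,\Aff^1\smallsetminus0)$, which equals its own $F^1$.
\end{proof}

\subsection{Proofs of the main theorems}

From now on $\rho$ is unitary.

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) By \eqref{eq:top}, this is the Green--Lazarsfeld theorem for $\omega_{\tilde X}$ and $a\circ\mu$. That theorem is also the smooth case of Theorem \ref{thm:B}(1), whose proof below does not use it.

(2) If $L_\rho\in V^q(\DB^p_X)$, then $H^{p+q}(X,\CC_\rho)\neq0$ by (H2). Proposition \ref{prop:defect} with $T=X$, $\cG=\CC$ and $m=0$, followed by Lemma \ref{lem:real}, gives
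\[\codim V^q(\DB^p_X)\ge q+p-n-\delta(a).\]
If $L_\rho\in V^q(I\DB^p_X)$, then $H^{p+q-n}(X,\IC_X\otimes\CC_\rho)\neq0$ by (H3). Hence $H^{p+q-n}_c(S,\IC_X|_S\otimes\CC_\rho)\neq0$ for some stratum $S$. By (T3), Proposition \ref{prop:defect} applies with $T=S$ and $m=-\dim S$, and Lemma \ref{lem:real} gives
\[\codim V^q(I\DB^p_X)\ge q+p-n-\delta_s(a).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Serre duality, $L\mapsto L^{-1}$ identifies $V^i(\DD_X(\DB^{n-p}_X)[-n])$ with $V^{n-i}(\DB^{n-p}_X)$. We bound the latter locus.

(2) If $L_\rho\in V^{n-i}(\DB^{n-p}_X)$, then $H^k(X,\CC_\rho)\neq0$ for $k=2n-p-i$, by (H2). By \eqref{eq:triple}, $H^k_S(X,\CC_\rho)\neq0$ for some stratum $S$. Corollary \ref{cor:local} and Lemma \ref{lem:real} give
\[\codim V^{n-i}(\DB^{n-p}_X)\ge i+p-n-\delta_s(a)-\lcdef(X).\]

(1) We cut $X$ into smaller pieces. Every nonempty closed $Z\subseteq X$ has a nonempty open subset $T$ of one of two kinds:
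\begin{itemize}
\item[(i)] $T$ is open in a stratum $S$, and all nonempty fibers of $a|_T$ have dimension $\dim S-\dim a(S)$;
\item[(ii)] $T$ is as in Lemma \ref{lem:thom}.
\end{itemize}
Indeed, start with a smooth irreducible open $T\subseteq Z$ lying in one stratum $S$. If $\dim T=\dim S$, shrinking $T$ gives (i). Otherwise pick $x\in T$. On a Zariski neighborhood $U$ of $x$ in $X$, disjoint from $Z\smallsetminus T$, there is a regular function $f$ that vanishes on $T\cap U$ and has $d(f|_S)_x\neq0$. The stratified critical locus of $f$ is constructible, and closed by Whitney's condition (a). Removing it from $U$ and replacing $T$ by $T\cap U$ gives (ii).

Starting from $Z=X$ and repeatedly replacing $Z$ by $Z\smallsetminus T$, we partition $X$ into finitely many such pieces, independently of $\rho$.

Now let $L_\rho\in V^{n-i}(\DB^0_X)$. By (H2) and \eqref{eq:triple}, $\gr^0_FH^{n-i}_T(X,\CC_\rho)\neq0$ for some piece $T$. By Lemma \ref{lem:thom}, this piece is of kind (i). Thus $\delta(a|_T)=\dim S-\dim a(S)$, and
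\[c_S+\delta(a|_T)\le\max\{n-\dim a(X),\ d_F(a)+\lcdef(X)\}=-d.\]
Corollary \ref{cor:local} with $k=n-i$ and Lemma \ref{lem:real} give $\codim V^{n-i}(\DB^0_X)\ge i+d$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:A}(2) does not use irreducibility, provided $X$ is equidimensional in the statement about $I\DB^p_X$. The proof of Theorem \ref{thm:B} allows each $c_S$ to be any integer for which (T3) holds. The indices then become
\[-\max_{S\in\sS}\{c_S+\dim S-\dim a(S)\}\quad\text{in (1)},\qquad p-n-\max_{S\in\sS}\{c_S+\delta(a|_S)\}\quad\text{in (2)}.\]
\end{remark}

\end{document}
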